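\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\dt}{\delta}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\isomto}{\stackrel{\sim}{\longrightarrow}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\begin{document}
\title{Canonical lifts inside the Witt vectors}
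\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Borger and Gurney that an ordinary abelian scheme $A$ over an arbitrary $p$-adic base $S$ has a unique lift to $W(S)$ admitting a $\delta$-structure. The structure sheaf of the lift is cut out of the sheaf of Witt vectors $W(\sO_A)$ by a sequence of derivations. The argument rests on the fact that the cokernel of Frobenius has no cohomology. It uses neither $p$-divisible groups nor the Serre--Tate theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a prime $p$. By the theory of Serre and Tate, among the lifts to $W(k)$ of an ordinary abelian variety over a perfect field $k$ of characteristic $p$, exactly one carries a lift of Frobenius (\cite{Messing}, appendix). Borger and Gurney~\cite{BG} showed that this persists for all families, polarised or not, once Frobenius lifts are replaced by $\dt$-structures.

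The aim of this paper is to give a short proof of their theorem:

\begin{thmx}[Borger--Gurney]\label{thm:A}
Let $S$ be a $p$-adic sheaf and $A$ an ordinary abelian scheme over $S$. Up to unique isomorphism of lifts, exactly one abelian scheme $\wt{A}$ over $W(S)$ lifts $A$ and admits a $\dt_{W(S)}$-structure compatible with its group law. This $\dt_{W(S)}$-structure is itself unique.
\end{thmx}

All terms have the same meaning as in~\cite{BG} and are recalled in section~\ref{sec:delta}. The essential case is $S=\Spec(R)$, where $R$ is any ring in which $p$ is nilpotent. Then $\wt{A}$ is a compatible system of abelian schemes $\wt{A}_n$ over the truncated Witt rings $W_n(R)$, and a $\dt_{W(S)}$-structure is an operator $\dt$ on $\lim_n\sO_{\wt{A}_n}$ which behaves like $(\varphi(x)-x^p)/p$ for a Frobenius lift $\varphi$.

We obtain the categorical form of the theorem at the same time:

\begin{thmx}[Borger--Gurney]\label{thm:B}
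For every $p$-adic sheaf $S$, pull-back along $S\to W(S)$ is an equivalence from the category of ordinary abelian schemes over $W(S)$ with a $\dt_{W(S)}$-structure compatible with the group law to the category of ordinary abelian schemes over $S$.
\end{thmx}

The idea is as follows. If $\wt{A}$ exists, the universal property of Witt vectors gives a $\dt$-map $\sO_{\wt{A}}\to W(\sO_A)$. We therefore look for $\sO_{\wt{A}}$ inside $W(\sO_A)$, where the operator $\dt$ is already present. Filter $W(\sO_A)$ by powers of the Verschiebung and of $p$. Each graded piece is larger than that of a flat lift of $A$, and the excess is the cokernel of a power of the relative Frobenius, tensored with a module over the base. Because $A$ is ordinary, this excess has no cohomology. The vanishing of $H^1$ lets us remove it, one graded piece at a time, by passing to the kernel of a derivation. What remains is $\sO_{\wt{A}}$. The vanishing of $H^0$ shows that this subsheaf is stable under $\dt$ and has a universal property. Uniqueness and the group law are formal consequences. In fact, for $S$ affine we find that $\wt{A}$ is the only flat lift of the \emph{scheme} $A$ with a $\dt_{W(S)}$-structure (corollary~\ref{cor:unique}).

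The proof in~\cite{BG} takes a different route. It develops torsors and extensions with $\dt$-structures, uses them to lift ordinary finite and $p$-divisible groups, and then obtains $\wt{A}$ from the Serre--Tate theorem. At that point $\wt{A}$ has only a Frobenius lift. Promoting this to a unique $\dt$-structure requires the unobstructedness of abelian schemes, a reduction to $p$-torsion-free bases, and a study of arithmetic jet spaces. None of these steps is needed here, and we take only definitions from~\cite{BG}. We do not revisit the further results of that paper on finite group schemes, duality and algebraisation. For elliptic curves there is an earlier argument by the same authors~\cite{BG-ell}, using a Frobenius lift on the moduli space. As they explain in~\cite{BG}, it depends on the moduli stack being algebraic and so does not reach unpolarised families. We know of no other proof of theorem~\ref{thm:A} in full generality.

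The closest antecedent of our method is the appendix by Nori and Srinivas to~\cite{MS}. Over a perfect field, they lift a variety $X$ together with its Frobenius and show that the problem is governed by $H^0$ and $H^1$ of $T_X\otimes B^1_X$, where $B^1_X$ is the cokernel of Frobenius. The idea that the vanishing of these groups produces canonical lifts is theirs. Borger and Gurney consider this approach in their introduction and set it aside, in part because for general $R$ the kernel of $W_{n+1}(R)\to W_n(R)$ is not generated by a power of $p$. Working inside $W(\sO_A)$ removes this difficulty, since there is no Frobenius to lift and we never divide by $p$.

Two other ingredients have precedents. The map $W(A)\to\wt{A}$ is a section of Buium's arithmetic jet space~\cite{Buium}. For elliptic curves over perfect fields it is the elliptic Teichm\"uller lift studied by Voloch--Walker~\cite{VW}, which Finotti~\cite{Finotti} used to compute canonical lifts. Also, Achinger and Zdanowicz~\cite{AZ}, following Zdanowicz, construct canonical lifts modulo $p^2$ as \emph{quotients} of sheaves of Witt vectors of length two. In families, their construction lifts the Frobenius twist of the given scheme.

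\section{$\dt$-structures and Witt vectors}\label{sec:delta}

In this section we recall the definitions and restate them in terms of structure sheaves.

\subsection{$\dt$-rings and Witt vectors}\label{subsec:rings}
A $\dt$-ring is a commutative ring with an operator $\dt$ such that $\dt(1)=0$ and
\begin{align}
\dt(x+y)&=\dt(x)+\dt(y)-\sum_{i=1}^{p-1}\tfrac1p\tbinom{p}{i}x^iy^{p-i},\label{eq:sum}\\
\dt(xy)&=x^p\dt(y)+y^p\dt(x)+p\,\dt(x)\dt(y).\label{eq:product}
\end{align}
A $\dt$-map is a ring map commuting with $\dt$.

Let $W(B)$ be the ring of $p$-typical Witt vectors of a ring $B$, with Frobenius $F$, Verschiebung $V$ and projection $x\mapsto x_0$ to $B$. We put $W_n(B)=W(B)/V^{n+1}W(B)$, so that $W_0(B)=B$. The following facts are standard; see~\cite{Joyal} and~\cite{Borger-I}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} (Joyal) The ring $W(B)$ is a $\dt$-ring, and every ring map from a $\dt$-ring to $B$ lifts uniquely to a $\dt$-map to $W(B)$.
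\item\label{W2} The \emph{components} $x\mapsto(\dt^i(x)_0)_{i\geq0}$ identify the set $W(B)$ with $B\times B\times\cdots$, and $W_n(B)$ with the quotient given by the first $n+1$ factors. In particular, $\dt(V^{n+1}W(B))\subset V^nW(B)$.
\item\label{W3} The functor $W$ is a comonad whose coalgebras are the $\dt$-rings. The coaction $B\to W(B)$ of a $\dt$-ring is $x\mapsto(x,\dt(x),\dt^2(x),\dots)$ in components. The comultiplication induces maps $\Delta\colon W_{m+n}(B)\to W_m(W_n(B))$.
\item\label{W4} The map $V$ is additive and injective, $xV(y)=V(F(x)y)$, and $F(x)=x^p+p\dt(x)$.
\end{enumerate}
If $p$ is nilpotent in $B$, the kernel of $W_n(B)\to B$ is nilpotent. This will be visible in section~\ref{subsec:filtration}.

\subsection{$\dt$-structures on sheaves}\label{subsec:sheaves}
A \emph{sheaf}, without qualification, is a sheaf of sets on affine schemes for the \'etale topology. It is \emph{$p$-adic} if $p$ is nilpotent on every affine scheme mapping to it. The functor $\Spec(B)\mapsto\Spec(W_n(B))$ extends to a colimit-preserving functor $W_n$ on sheaves~\cite{Borger-II}. If $X$ is a scheme on which $p$ is nilpotent, then $W_n(X)$ is the scheme $(|X|,W_n(\sO_X))$.

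Put $W(X)=\colim_nW_n(X)$. The maps $\Delta$ make $W$ a monad on sheaves. A \emph{$\dt$-structure} on $X$ is an action $\mu\colon W(X)\to X$ of this monad, and a \emph{$\dt$-morphism} is an equivariant morphism. For example, $W(S)$ has a canonical $\dt$-structure. A \emph{$\dt_{W(S)}$-structure} on a sheaf $X$ over $W(S)$ is a $\dt$-structure for which $X\to W(S)$ is a $\dt$-morphism. As for any monad, fibre products of sheaves with $\dt$-structure are computed on the underlying sheaves. A $\dt_{W(S)}$-structure on a group over $W(S)$ is \emph{compatible with the group law} if the multiplication, identity and inverse are $\dt$-morphisms.

An \emph{abelian scheme} over a sheaf is a group over it whose pull-back to every affine scheme is an abelian scheme. It is \emph{ordinary} if its geometric fibres are ordinary abelian varieties.

\subsection{$\dt$-structures on schemes over $W(S)$}
Let $S=\Spec(R)$ with $p$ nilpotent in $R$. A \emph{scheme over $W(S)$} is a sheaf $X$ over $W(S)$ such that each $X_n=X\times_{W(S)}W_n(S)$ is a scheme. We call it flat, smooth or proper if each $X_n\to W_n(S)$ is so. The $X_n$ share one topological space $|X|$, on which we put
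\[
\sO_X=\lim_n\sO_{X_n},\qquad \sK_n=\ker(\sO_X\to\sO_{X_n}).
\]
Then $\sO_X$ is a sheaf of $W(R)$-algebras, and $\sO_X/\sK_n=\sO_{X_n}$, as one sees on affine opens.

\begin{lemm}\label{lem:dictionary}
A $\dt_{W(S)}$-structure on a scheme $X$ over $W(S)$ is the same as a structure of sheaf of $\dt$-rings on $\sO_X$ such that $W(R)\to\sO_X$ is a $\dt$-map and $\dt(\sK_{n+1})\subset\sK_n$ for all $n$. A $W(S)$-morphism $g$ between two such objects is a $\dt$-morphism if and only if $g^*$ commutes with $\dt$.
\end{lemm}
\begin{proof}
We have $W(X)=\colim_{m,n}W_m(X_n)$. So a map $\mu\colon W(X)\to X$ over $W(W(S))\to W(S)$ is a compatible family of morphisms $W_m(X_n)\to X_{m+n}$ over the maps $\Delta$. The unit axiom says that these are the identity for $m=0$, and then they are all the identity on $|X|$. Thus a unital $\mu$ is a compatible family of ring maps $\sO_{X_{m+n}}\to W_m(\sO_{X_n})$, extending $\Delta$ and equal to the identity for $m=0$. In the limit, this is a ring map $\alpha\colon\sO_X\to W(\sO_X)$ which is a section of the projection, extends the comultiplication of $W(R)$, and sends $\sK_{m+n}$ to zero in $W_m(\sO_{X_n})$.

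Associativity of $\mu$ is coassociativity of $\alpha$. By~\ref{W3}, it means that $\alpha(x)=(x,\dt(x),\dt^2(x),\dots)$ for a $\dt$-ring structure on $\sO_X$. The other two conditions on $\alpha$ then say that $W(R)\to\sO_X$ is a $\dt$-map and that $\dt^i(\sK_{m+n})\subset\sK_n$ for $i\leq m$. The latter is equivalent to its case $i=m=1$. Finally, $g$ is equivariant if and only if $\alpha\circ g^*=W(g^*)\circ\alpha$, that is, if and only if $g^*$ commutes with $\dt$.
\end{proof}

\section{Background on thickenings and abelian schemes}

This section lists the general results from algebraic geometry that we use. None of them has a noetherian hypothesis.

\subsection{Thickenings and cohomology}
In \ref{T2} and \ref{T3}, let $\Lambda'\to\Lambda$ be a surjection of rings with nilpotent kernel $N$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Let $X$ be a scheme and $\sB\to\sO_X$ a surjection of sheaves of rings whose kernel has square zero and is quasi-coherent. Then $(|X|,\sB)$ is a scheme (\cite{Stacks}, section 04EW).
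\item\label{T2} Suppose $N^2=0$. Let $X'$ be a $\Lambda'$-scheme and $X\subset X'$ a closed subscheme which is a flat $\Lambda$-scheme and whose ideal $\sI$ has square zero. If $N\otimes_\Lambda\sO_X\to\sI$ is an isomorphism, then $X'$ is flat over $\Lambda'$ and $X=X'\otimes_{\Lambda'}\Lambda$ (\cite{Stacks}, 063Y).
\item\label{T3} A morphism of $\Lambda'$-schemes with flat source is smooth, proper or an isomorphism if its reduction modulo $N$ is so (\cite{Stacks}, 06AG).
\item\label{T4} If $\sC$ is a vector bundle on a smooth proper scheme $X$ over a ring, then $R\Gamma(X,\sC)$ is a perfect complex whose formation commutes with base change (\cite{Stacks}, 0A1H).
\end{enumerate}

\subsection{Abelian schemes}
We need four facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For an abelian scheme $A$ over a ring $R$, the sheaf $\Omega^1_{A/R}$ is the pull-back of the finite projective $R$-module of invariant forms. So it is a direct summand of some $\sO_A^r$.
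\item\label{A2} For an ordinary abelian variety $A$ over an algebraically closed field, Frobenius acts bijectively on $H^*(A,\sO_A)$. Indeed, bijectivity on $H^1$ is one of the definitions of ordinarity (\cite{Mumford}, \S15), and $H^*$ is the exterior algebra on $H^1$ (\cite{Serre}, VII.21).
\item\label{A3} (Rigidity) Two homomorphisms $A\to B$ of abelian schemes which agree on all geometric fibres are equal. Indeed, locally on the base their difference lands in an affine open of $B$, and all functions on $A$ come from the base.
\item\label{A4} Abelian schemes satisfy \'etale descent (Raynaud; see \cite{FC}, I.1.9).
\end{enumerate}
The last two are used only in section~\ref{subsec:general}.

\section{The Witt vectors of an ordinary abelian scheme}\label{sec:construction}

The goal of this section is to construct $\wt{A}$ as a scheme. The operator $\dt$ plays no part in this. Until section~\ref{subsec:general}, we fix $S=\Spec(R)$, an integer $e\geq1$ with $p^eR=0$, and an ordinary abelian scheme $A$ over $S$. We write
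\[
\bar R=R/pR,\qquad \bar A=A\otimes_R\bar R,\qquad \sW=W(\sO_A).
\]
Thus $\sW$ is the sheaf $U\mapsto W(\sO_A(U))$ on the space $|A|$.

\subsection{A filtration}\label{subsec:filtration}
Let $B$ be an $R$-algebra. For $m\geq0$, write $m=ie+j$ with $0\leq j<e$ and put
\[
I_m(B)=\{V^i(y) : y\in W(B),\ y_0\in p^jB\}.
\]
Since $p^eB=0$, the same formula remains correct for $j=e$. By~\ref{W4}, the $I_m(B)$ form a decreasing chain of ideals, with
\[
W(B)/I_1(B)=B/pB,\qquad W(B)/I_{(n+1)e}(B)=W_n(B).
\]
The map $V^i(y)\mapsto y_0$ induces an additive isomorphism
\begin{equation}\label{eq:graded}
I_m(B)/I_{m+1}(B)\isomto p^jB/p^{j+1}B.
\end{equation}
We have $xV^i(y)=V^i(F^i(x)y)$ and $F^i(x)_0\equiv x_0^{p^i}\bmod p$. So under~\eqref{eq:graded}, an element $x\in W(B)$ acts as multiplication by $x_0^{p^i}$. In particular, $I_1(B)I_m(B)\subset I_{m+1}(B)$.

Let $\sI_m\subset\sW$ be the ideal with sections $I_m(\sO_A(U))$ on affine opens $U$, and put
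\[
\Lambda_m=W(R)/I_m(R),\qquad N_m=I_m(R)/I_{m+1}(R),\qquad \sN_m=\sI_m/\sI_{m+1}.
\]
Then $N_m$ is a module over $\Lambda_1=\bar R$, and $\sN_m$ is a module over $\sW/\sI_1=\sO_{\bar A}$. The next lemma is the only place where ordinarity is used.

\begin{lemm}\label{lem:acyclic}
Multiplication gives an exact sequence of quasi-coherent $\sO_{\bar A}$-modules
\[
0\longrightarrow N_m\otimes_{\bar R}\sO_{\bar A}\longrightarrow\sN_m\longrightarrow\sQ_m\longrightarrow0
\]
whose last term satisfies $H^q(\bar A,\sQ_m)=0$ for all $q$. If $m<e$, then $\sQ_m=0$.
\end{lemm}
\begin{proof}
Write $m=ie+j$ as above, and let $M=p^jR/p^{j+1}R$, with its usual $\bar R$-module structure. Let $A'$ be the base change of $\bar A$ along the $p^i$-th power map of $\bar R$, and let $\Phi\colon\bar A\to A'$ be the $i$-fold relative Frobenius. It is a homeomorphism, by which we identify the two spaces. Since $\bar A$ is smooth, $\Phi$ is also finite locally free. So we have an exact sequence of vector bundles on $A'$, compatible with base change:
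\begin{equation}\label{eq:frobenius}
0\longrightarrow\sO_{A'}\longrightarrow\Phi_*\sO_{\bar A}\longrightarrow\sC\longrightarrow0.
\end{equation}
By~\eqref{eq:graded} and the flatness of $A$ over $R$,
\[
N_m\otimes_{\bar R}\sO_{\bar A}=M\otimes_{\bar R}\sO_{A'},\qquad
\sN_m=M\otimes_{\bar R}\Phi_*\sO_{\bar A},
\]
and the multiplication map sends $a\otimes x$, for $a\in N_m$ and $x\in\sO_{\bar A}$, to $a\otimes x^{p^i}$. Hence the sequence in the lemma is~\eqref{eq:frobenius} tensored with $M$, and $\sQ_m=M\otimes_{\bar R}\sC$. It is exact because $\sC$ is flat over $\bar R$, and its terms are quasi-coherent on $\bar A$ because the projection $A'\to\bar A$ is affine. If $m<e$, then $i=0$ and $\sC=0$.

By~\ref{A2} and~\eqref{eq:frobenius}, the bundle $\sC$ has no cohomology on any geometric fibre. By~\ref{T4} and Nakayama's lemma, $R\Gamma(A',\sC)=0$. So the alternating \v{C}ech complex of $\sC$ for a finite affine cover is a bounded exact complex of flat $\bar R$-modules. Such a complex stays exact after tensoring with $M$, and it then computes the cohomology of $\sQ_m$.
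\end{proof}

\subsection{Cutting out the lift}
We now remove the sheaves $\sQ_m$ from $\sW$, one at a time. We regard them as $\sW$-modules through $\sW\to\sO_{\bar A}$.

\begin{prop}\label{prop:construction}
There are sheaves of $W(R)$-subalgebras $\sW=\sE_1\supset\sE_2\supset\cdots$, with $\sI_m\subset\sE_m$, such that for all $m\geq1$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z_m=(|A|,\sE_m/\sI_m)$ is a smooth $\Lambda_m$-scheme;
\item the inclusion $\sE_{m+1}\subset\sE_m$ identifies $Z_m$ with $Z_{m+1}\otimes_{\Lambda_{m+1}}\Lambda_m$;
\item $\sE_{m+1}$ is the kernel of a $W(R)$-linear derivation $d_m\colon\sE_m\to\sQ_m$.
\end{enumerate}
\end{prop}
\begin{proof}
We start with $\sE_1=\sW$, so that $Z_1=\bar A$. Suppose $\sE_1,\dots,\sE_m$ have been constructed. The $\Lambda_{m+1}$-algebra $\sB=\sE_m/\sI_{m+1}$ is an extension of $\sO_{Z_m}$ by the square-zero ideal $\sN_m$. Since $\sB$ surjects onto $\sO_{\bar A}$, the ideal $N_m\sB$ is the subsheaf $N_m\otimes_{\bar R}\sO_{\bar A}$ of $\sN_m$ in lemma~\ref{lem:acyclic}. Dividing by it gives a square-zero extension of sheaves of $\Lambda_m$-algebras
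\begin{equation}\label{eq:extension}
0\longrightarrow\sQ_m\longrightarrow\sB/N_m\sB\longrightarrow\sO_{Z_m}\longrightarrow0.
\end{equation}
By~\ref{T1} and the smoothness of $Z_m$, this extension has $\Lambda_m$-algebra sections locally. They form a torsor under
\[
\sHom(\Omega^1_{Z_m/\Lambda_m},\sQ_m)=\sHom(\Omega^1_{\bar A/\bar R},\sQ_m).
\]
By~\ref{A1} this sheaf is a direct summand of some $\sQ_m^r$, and so it has no cohomology. Therefore~\eqref{eq:extension} has a unique global algebra section $s$.

Let $d_m$ be the composition
\[
\sE_m\longrightarrow\sB/N_m\sB=s(\sO_{Z_m})\oplus\sQ_m\longrightarrow\sQ_m.
\]
It is a $W(R)$-linear derivation because $\sQ_m$ has square zero. Its kernel $\sE_{m+1}$ is the preimage of $s(\sO_{Z_m})$. So $\sE_{m+1}$ is a subalgebra containing $\sI_{m+1}$, and $\sE_{m+1}/\sI_{m+1}$ is an extension of $\sO_{Z_m}$ by
\[
N_m\sB=N_m\otimes_{\bar R}\sO_{\bar A}=N_m\otimes_{\Lambda_m}\sO_{Z_m}.
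\]
By~\ref{T1} and~\ref{T2}, $Z_{m+1}$ is a flat $\Lambda_{m+1}$-scheme with reduction $Z_m$. By~\ref{T3} it is smooth.
\end{proof}

\subsubsection{}\label{subsubsec:definition}
Define $\wt{A}_n=Z_{(n+1)e}$, a scheme over $W_n(R)$, and $\wt{A}=\colim_n\wt{A}_n$. Since $\sQ_m=0$ for $m<e$, we have $\sE_e=\sW$ and hence $\wt{A}_0=A$. So $\wt{A}$ is a smooth scheme over $W(S)$ lifting $A$. By construction,
\begin{equation}\label{eq:intersection}
\sO_{\wt{A}}=\lim_m\sE_m/\sI_m=\bigcap_m\sE_m\subset\sW,\qquad \sK_n=\sO_{\wt{A}}\cap V^{n+1}\sW.
\end{equation}

\section{Canonical lifts of ordinary abelian schemes}

By~\eqref{eq:intersection}, to show that a map into $\sW$ lands in $\sO_{\wt{A}}$, it suffices to show that it is killed by $d_1,d_2,\dots$ in turn. In this section we do so twice, first for the operator $\dt$ and then for the maps given by Joyal's universal property. The main theorems then follow.

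\subsection{The $\dt$-structure}
Both arguments use the following observation.

\begin{lemm}\label{lem:vanishing}
Let $Y$ be a scheme over $W(S)$ such that $Y_0$ is an abelian scheme over $S$, and let $\sM$ be an $\sO_{Y_0}$-module with $H^0(Y_0,\sM)=0$. Then every $W(R)$-linear derivation $\sO_Y\to\sM$ which kills some $\sK_n$ is zero.
\end{lemm}
\begin{proof}
The derivation factors through $\sO_{Y_n}$, and so corresponds to a linear map to $\sM$ from $\Omega^1_{Y_n/W_n(R)}\otimes\sO_{Y_0}=\Omega^1_{Y_0/R}$. By~\ref{A1} this sheaf is generated by global sections, and these all map to zero.
\end{proof}

\begin{prop}\label{prop:delta}
The subsheaf $\sO_{\wt{A}}\subset\sW$ is stable under $\dt$, and this gives $\wt{A}$ a $\dt_{W(S)}$-structure.
\end{prop}
\begin{proof}
We show by induction that $\dt(\sO_{\wt{A}})\subset\sE_m$. This is clear for $m=1$. Assuming it for $m$, put $D=d_m\circ\dt\colon\sO_{\wt{A}}\to\sQ_m$. The derivation $d_m$ kills $\sO_{\wt{A}}$, and $p$ kills $\sQ_m$. So applying $d_m$ to~\eqref{eq:sum} and~\eqref{eq:product} gives
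\[
D(x+y)=D(x)+D(y),\qquad D(xy)=x^pD(y)+y^pD(x).
\]
Thus $D$ is a derivation into the push-forward of $\sQ_m$ under the absolute Frobenius of $\bar A$, a module with no nonzero global sections. It kills the image of $W(R)$, because this image is stable under $\dt$. It kills $\sK_n$ for $n>m$, because then $\dt(\sK_n)\subset V^n\sW\subset\sI_{m+1}$. By lemma~\ref{lem:vanishing}, $D=0$. In other words, $\dt(\sO_{\wt{A}})\subset\sE_{m+1}$.

Hence $\sO_{\wt{A}}$ is stable under $\dt$. By~\ref{W2} and~\eqref{eq:intersection} we have $\dt(\sK_{n+1})\subset\sK_n$, and so lemma~\ref{lem:dictionary} applies.
\end{proof}

\subsection{The universal property}
The morphisms in the next theorem are not required to respect any group law.

\begin{theo}\label{theo:universal}
Let $Y$ be a scheme over $W(S)$ with a $\dt_{W(S)}$-structure, such that $Y_0$ is an abelian scheme over $S$. Then every $S$-morphism $f\colon A\to Y_0$ lifts to a unique $\dt$-morphism $\wt{A}\to Y$ over $W(S)$.
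\end{theo}
\begin{proof}
Apply~\ref{W1} on each open set. The composition $\sO_Y\to\sO_{Y_0}\to f_*\sO_A$ lifts to a unique $\dt$-map
\[
h\colon\sO_Y\longrightarrow f_*\sW,
\]
given in components by $y\mapsto(f^*y,f^*\dt(y),f^*\dt^2(y),\dots)$. A $\dt$-morphism $\wt{A}\to Y$ lifting $f$ must be $f$ on spaces and $h$ on functions. This proves uniqueness.

For existence, note first that $h$ is $W(R)$-linear, by the uniqueness in~\ref{W1} applied to the $\dt$-ring $W(R)$. Also $h(\sK_n)\subset f_*V^{n+1}\sW$, because $\dt^i(\sK_n)\subset\sK_0$ for $i\leq n$. Now suppose that $h$ lands in $f_*\sE_m$, as it does for $m=1$. Then $d_m\circ h\colon\sO_Y\to f_*\sQ_m$ is a $W(R)$-linear derivation which kills $\sK_n$ for $n\geq m$. It is zero by lemma~\ref{lem:vanishing}, and so $h$ lands in $f_*\sE_{m+1}$. By induction, $h$ lands in $f_*\sO_{\wt{A}}$.

It therefore induces compatible $W_n(R)$-algebra maps $\sO_{Y_n}\to f_*\sO_{\wt{A}_n}$. These lift $f^*$ along nilpotent ideals and so define morphisms of schemes $\wt{A}_n\to Y_n$. Their colimit is a $\dt$-morphism by lemma~\ref{lem:dictionary}.
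\end{proof}

\begin{coro}\label{cor:unique}
Let $X$ be a flat scheme over $W(S)$ with a $\dt_{W(S)}$-structure, and suppose $X_0=A$. Then there is a unique $\dt$-isomorphism $\wt{A}\isomto X$ over $W(S)$ lifting the identity of $A$.
\end{coro}
\begin{proof}
The lift of the identity given by theorem~\ref{theo:universal} is an isomorphism by~\ref{T3}.
\end{proof}

\begin{coro}\label{cor:affine}
Theorem~\ref{thm:B} holds when $S$ is affine.
\end{coro}
\begin{proof}
Let $\mathcal{A}$ be the full subcategory of $S$-schemes which underlie an ordinary abelian scheme. Let $\mathcal{A}^\dt$ be the category of flat schemes $X$ over $W(S)$ with a $\dt_{W(S)}$-structure such that $X_0\in\mathcal{A}$. The functor $X\mapsto X_0$ from $\mathcal{A}^\dt$ to $\mathcal{A}$ is essentially surjective by proposition~\ref{prop:delta}. It is fully faithful by corollary~\ref{cor:unique} and theorem~\ref{theo:universal}. So it is an equivalence.

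Both categories have finite products, given by fibre products over the base, and the equivalence induces one between their categories of group objects. The group objects of $\mathcal{A}$ are the ordinary abelian schemes over $S$. Every object of $\mathcal{A}^\dt$ is smooth and proper by~\ref{T3}, and has the same geometric fibres as its reduction. So the group objects of $\mathcal{A}^\dt$ are the ordinary abelian schemes over $W(S)$ with a $\dt_{W(S)}$-structure compatible with the group law.
\end{proof}

\subsection{General bases}\label{subsec:general}
Now let $S$ be any $p$-adic sheaf, and let $T$ run over the affine schemes over $S$. Then $S=\colim_TT$, and hence $W(S)=\colim_TW(T)$. For a sheaf $X$ over $W(S)$, write $X_T=X\times_{W(S)}W(T)$. Colimits of sheaves commute with base change and with $W$, so
\[
X=\colim_TX_T,\qquad W(X)=\colim_TW(X_T),
\]
and likewise for $W(W(X))$. It follows that a $\dt_{W(S)}$-structure on $X$ is the same as a compatible family of $\dt_{W(T)}$-structures on the $X_T$. Similarly, a $\dt$-morphism over $W(S)$ is the same as a compatible family of $\dt$-morphisms over the $W(T)$.

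\begin{proof}[Proof of theorem~\ref{thm:B}]
Full faithfulness follows from these remarks and corollary~\ref{cor:affine}.

Let $A$ be an ordinary abelian scheme over $S$. By corollary~\ref{cor:affine}, each $A\times_ST$ has a lift $\wt{A}_T$ to $W(T)$ with a compatible $\dt_{W(T)}$-structure, unique up to unique $\dt$-isomorphism. By this uniqueness, the $\wt{A}_T$ are compatible with base change in $T$. It is enough to show that they are the pull-backs of one abelian scheme over $W(S)$. Such an abelian scheme lifts $A$, and the remarks above give it a compatible $\dt_{W(S)}$-structure.

Let $P$ be the colimit of the $W(T)$ as presheaves. For an affine scheme $U$, the set $P(U)$ is the set of connected components of the category of pairs $(T,\,u\colon U\to W(T))$. Each pair gives an abelian scheme $u^*\wt{A}_T$ over $U$, and each zigzag of morphisms of pairs gives an isomorphism between two of these. We claim that this isomorphism depends only on the ends of the zigzag. Indeed, $u$ factors through some $W_n(T)$, and so its restriction to $U_{\mathrm{red}}$ factors uniquely through $T$. The resulting map $U_{\mathrm{red}}\to S$ is the same for all pairs in a component, and over $U_{\mathrm{red}}$ all our isomorphisms are the identity of $A\times_SU_{\mathrm{red}}$. The claim now follows from~\ref{A3}.

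Thus each point of $P(U)$ determines an abelian scheme over $U$, compatibly with base change in $U$. Since $W(S)$ is the sheafification of $P$, by~\ref{A4} these come from an abelian scheme over $W(S)$. By construction its pull-backs to the $W(T)$ are the $\wt{A}_T$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:A}]
Every geometric point of $W(S)$ factors through some $W(T)$, and hence through $S$. So every abelian scheme over $W(S)$ lifting $A$ is ordinary, and by~\ref{A3} there is at most one isomorphism between two such lifts which reduces to the identity of $A$. By theorem~\ref{thm:B}, a lift with a compatible $\dt_{W(S)}$-structure exists, and any two are related by a $\dt$-isomorphism reducing to the identity. When the two underlying lifts are equal, this isomorphism must be the identity, and so the two $\dt_{W(S)}$-structures agree.
\end{proof}

\end{document}
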